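\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sym}{\mathrm{sym}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generic curved Kakeya problems]{Generic curved Kakeya problems have an at least quadratic critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nadjimzadah showed that, granted the linear Kakeya conjecture, a dense set of H\"ormander-type families of curves in $\R^n$ have Kakeya sets of full dimension although the $L^n$ maximal estimate fails for them. We show that the gap between these two statements is very wide. For an open dense set of families, the maximal estimate with loss $\delta^{-\eps}$ fails on $L^p$ for every $p<m_n+1$, where $m_n\geq 2n-3$ and $m_n=n^2/2-O(n)$. The same families have Kakeya sets whose $\delta$-neighborhoods have volume at most $(\log 1/\delta)^{-m_n+o(1)}$. For $n\geq7$ these are smaller than any linear Kakeya set.

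The compression is forced by a nonzero Pontryagin class of a real Grassmannian. We also find the exact critical exponent, $D(n-1)+1$, of a generic liftable polynomial family of degree $D\leq n-2$.
\end{abstract}

\maketitle

\section{Introduction}

Kakeya sets of curves can be much smaller than Kakeya sets of lines. Bourgain \cite{Bou} found families of curves in $\R^3$ whose Kakeya sets fit in a surface. For a typical family one expects full dimension, and Nadjimzadah \cite[Theorem 1.2]{Nad} proved this for a dense set of families, assuming the linear Kakeya conjecture in all dimensions. The second half of his theorem says that these families can be chosen so that the critical $L^n$ estimate for the Kakeya maximal function fails. The linear conjecture, in its maximal form, has since been proved in \cite{OAI}.

This leaves two quantitative questions. How far beyond $p=n$ does the maximal estimate keep failing? And can the failure be seen in the size of the Kakeya sets themselves? We prove that for a generic family the estimate fails at least up to $p\approx n^2/2$. We also assemble the local compression responsible for this into a single Kakeya set, which gains about $n^2/2$ powers of $\log(1/\delta)$ in volume. Both results come from the order of vanishing of one determinant, as the following example shows.

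\subsection{A basic example of the compression mechanism}\label{subsec: example}

Take the curves
\[
t\mapsto (w+S(t)y,\,t)\in\R^3,\qquad S(t)=\begin{pmatrix}t+t^2&0\\0&t\end{pmatrix},
\]
which are lifted to lines in $\R^4$ in \cite[Section 1.1]{Nad}. Place the curve with direction $y$ at $w=Ay$, where
\[
A=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\]
Then $\det(A+S(t))=t^3$, so the slice of the union at height $t$ has area about $|t|^3$. Put $\delta=\lambda^3$, and let $E$ be the $\delta$-neighborhood of the part of the union with $|t|\leq\lambda$. We have $|E|\lesssim\lambda^4$, while $E$ fills a fraction $\gtrsim\lambda$ of a tube in each direction. The norm of the maximal operator on $L^p$ is therefore $\gtrsim\lambda^{1-4/p}$, which is a negative power of $\delta$ when $p<4$. Thus the dimension of the lift is also a lower bound for the exponent.

In $\R^n$ the matrix $A$ has $(n-1)^2$ entries, so a count of parameters suggests that the determinant can be made to vanish to order about $n^2$. However, the equations are nonlinear and we need \emph{real} solutions. The main work is to show that real solutions of quadratic order exist for every family in an open dense set.

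\subsection{Main results}

We work in the setting of \cite{GGNSZ,Nad}. Fix $n\geq3$ and write $d=n-1$. Let $W,Y\subset\R^d$ be compact balls, let $I$ be a compact interval, and put $Q=W\times I\times Y$. Let $\mathbf H$ be the open subset of the Fr\'echet space $C^\infty(Q;\R^d)$ consisting of the maps $X(w,t;y)$ such that
\begin{equation}\label{eq: hormander}
\det\nabla_wX\neq0,\qquad \det\partial_tS_X\neq0,\qquad\text{where } S_X:=(\nabla_wX)^{-1}\nabla_yX,
\end{equation}
everywhere on $Q$. The curve with direction $y$ and position $w$ is $\gamma_{y,w}=\{(X(w,t;y),t):t\in I\}$. An \emph{$X$-Kakeya set} is a compact set containing such a curve for every direction $y\in Y$. Writing $N_\delta$ for the $\delta$-neighborhood, set
\[
\mathcal K^X_\delta f(y)=\sup_{w\in W}\frac1{|N_\delta(\gamma_{y,w})|}\int_{N_\delta(\gamma_{y,w})}|f|.
\]
The \emph{critical exponent} $p(X)$ is the infimum of those $p\in[1,\infty]$ for which
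\begin{equation}\label{eq: max est}
\|\mathcal K_\delta^Xf\|_{L^p(Y)}\lesssim_\eps\delta^{-\eps}\|f\|_{L^p(\R^n)}\qquad\text{for every }\eps>0.
\end{equation}
Throughout, $\delta>0$ is sufficiently small, and implicit constants may depend on $X$.

For $D\geq1$, let $\mathbf P_D\subset\mathbf H$ consist of the maps
\begin{equation}\label{eq: PD}
X(w,t;y)=\sum_{l=0}^{D-1}t^lA_l(w,y)+t^DB(y),\qquad\det\nabla B\neq0,
\end{equation}
with $A_l$ and $B$ smooth. The union $\mathbf P=\bigcup_D\mathbf P_D$ is dense in $\mathbf H$; see the proof of \cite[Lemma 5.1]{Nad}. Finally, put
\begin{equation}\label{eq: mn}
m_n=\max\Big\{2n-3,\ 2\Big\lfloor\frac{n-1}2\Big\rfloor^2-2\Big\}.
\end{equation}
For $n=3,\dots,9$ this is $3,5,7,9,16,16,30$.

\begin{theorem}\label{thm: main}
Let $n\geq3$. There is an open dense set $\mathbf G\subset\mathbf H$ such that every $X\in\mathbf G$ has the following two properties.
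\begin{enumerate}[label=(\roman*)]
\item The estimate \eqref{eq: max est} fails for every $p<m_n+1$.
\item There is an $X$-Kakeya set $K$ such that, for all small $\delta$,
\[
|N_\delta(K)|\lesssim\Big(\frac{\log\log(1/\delta)}{\log(1/\delta)}\Big)^{m_n}.
\]
\end{enumerate}
If $X$ belongs to the dense set $\mathbf G\cap\mathbf P$, then in addition $p(X)<\infty$, and every $X$-Kakeya set $K$ has Hausdorff dimension $n$ and satisfies $|N_\delta(K)|\gtrsim(\log1/\delta)^{-C(X)}$.
\end{theorem}

The new assertions are (i) and (ii). Their proofs use no Kakeya estimate. The last sentence follows directly from the lifts of \cite{Nad} and the linear theorem of \cite{OAI}. It shows that $m_n$ cannot be replaced by $\infty$ in (i), or by every finite number in (ii).

Generic failure of \eqref{eq: max est} at $p=n$ follows from the necessity of Bourgain's condition \cite{Bou,GWZ,GGNSZ}. The use of a small Jacobian to build counterexamples goes back to Bourgain, and Wisewell \cite{Wis} developed it for quadratic curves in all dimensions. Upper bounds on a related order of contact are used in \cite{DGGZ,GLX} to prove positive results for generic phases. At the other, nongeneric, extreme, He and Jian \cite{HJ} combined lifting with \cite{OAI} to obtain full dimension for all phases that satisfy Bourgain's condition.

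\begin{remark}
By \eqref{eq: linear} below, every linear Kakeya set in $\R^n$ has $|N_\delta(K)|\gtrsim(\log1/\delta)^{-2(n-1)}$. Since $m_n>2(n-1)$ for $n\geq7$, the sets in (ii) are then smaller than all linear Kakeya sets. Also, by (i) and Proposition \ref{prop: consequences}(iii), a family in $\mathbf G$ can be lifted without loss of directions only to dimension $m_n+1$ or higher.
\end{remark}

For families of low degree we obtain matching bounds. In this range the lifts of \cite{Nad} have the least possible dimension.

\begin{theorem}\label{thm: exact}
Let $1\leq D\leq n-2$. For every $X$ in a relatively open dense subset of $\mathbf P_D$, the estimate \eqref{eq: max est} holds if and only if $p\geq D(n-1)+1$.
\end{theorem}

Families that come from phase functions satisfy an extra symmetry, so Theorem \ref{thm: main} says nothing about them. Our third result covers this case. Consider the smooth real functions $\phi(x,t;y)$ on a fixed closed ball about $0\in\R^{2n-1}$ that satisfy $\det\nabla_x\nabla_y\phi(0)\neq0$ and H\"ormander's curvature condition at $0$. The equation $\nabla_y\phi(X_\phi,t;y)=w$ defines a map $X_\phi$ satisfying \eqref{eq: hormander} on every sufficiently small $Q$ centered at $(\nabla_y\phi(0),0;0)$.

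\begin{theorem}\label{thm: phases}
For an open dense set of these phases, and every sufficiently small $Q$ as above, $p(X_\phi)\geq m_n+1$.
\end{theorem}

We do not determine $p(X)$ for a generic $X$, and we prove no finite upper bound for it on an open subset of $\mathbf H$. A natural guess is $p(X)=m(X)+1$, where $m(X)$ is the contact order of Definition \ref{def: contact}. We show that
\[
m_n\leq m(X)\leq n^2
\]
on an open dense set (Lemmas \ref{lem: generic} and \ref{lem: upper}). So $m_n$ is within a factor $2+o(1)$ of the most that contact can give.

\subsection{Outline}

Section \ref{sec: mechanism} defines contact and states its consequences (Proposition \ref{prop: consequences}) and our existence result for high contact (Proposition \ref{prop: jets}). These are proved in Sections \ref{sec: consequences} and \ref{sec: jets}. Section \ref{sec: generic} contains the proofs of Theorems \ref{thm: main} and \ref{thm: phases}, and Section \ref{sec: exact} that of Theorem \ref{thm: exact}.

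\section{The general compression mechanism}\label{sec: mechanism}

Write $\Mat_d$ for the space of real $d\times d$ matrices and $I_d$ for the identity.

\begin{definition}[Contact]\label{def: contact}
A matrix $A\in\Mat_d$ has \emph{contact of order $m$} with $X$ at $(w,t;y)\in Q$ if
\[
\det\big(A+S_X(w,\tau;y)\big)=O(|\tau-t|^m)\qquad\text{as }\tau\to t.
\]
Let $m(X)$ be the supremum of these orders over all $A$ and all interior points of $Q$.

We say that $X$ has \emph{uniform contact of order $m$} if the following holds. For each $y_*\in Y$ there are an interior point $w_*$ of $W$, a neighborhood $\mathcal U$ of $(w_*,y_*)$ in $W\times Y$, and $R<\infty$ such that, for all $(w,y)\in\mathcal U$ and $t\in I$, some $A$ with $\|A\|\leq R$ has contact of order $m$ at $(w,t;y)$.
\end{definition}

We say that $X$ \emph{lifts to $\R^N$} if it has an $(N-n,0)$-lift in the sense of \cite[Definition 2.1]{Nad}. By \cite[Proposition 2.5(ii)]{Nad}, every $X\in\mathbf P_D$ lifts to $\R^{Dd+1}$.

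\begin{proposition}[Consequences of contact and of lifts]\label{prop: consequences}
Let $X\in\mathbf H$ and $m\geq1$.
\begin{enumerate}[label=(\roman*)]
\item If $m(X)\geq m$, then \eqref{eq: max est} fails for every $p<m+1$.
\item If $X$ has uniform contact of order $m$, then there is an $X$-Kakeya set $K$ with
\[
|N_\delta(K)|\lesssim\Big(\frac{\log\log(1/\delta)}{\log(1/\delta)}\Big)^m.
\]
\item If $X$ lifts to $\R^N$, then \eqref{eq: max est} holds for $p\geq N$. Moreover, every $X$-Kakeya set $K$ has Hausdorff dimension $n$ and $|N_\delta(K)|\gtrsim(\log1/\delta)^{-2(N-1)}$.
\end{enumerate}
\end{proposition}

The value of $S_X$ at the base point can be absorbed into $A$. Hence the existence of contact of order $m$ depends only on the Taylor coefficients of $S_X$ in $t$ of orders $1,\dots,m-1$. We therefore introduce the vector space of jets
\[
\mathcal J_m=\{S(t)=S_1t+\dots+S_{m-1}t^{m-1}:S_l\in\Mat_d\},
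\]
and the subspace $\mathcal J_m^{\sym}$ in which all $S_l$ are symmetric.

\begin{proposition}[Most jets admit high contact]\label{prop: jets}
Let $m=m_n$.
\begin{enumerate}[label=(\roman*)]
\item There is a closed semialgebraic set $\Sigma\subset\mathcal J_m$ of codimension at least $2$ such that, for every $S\notin\Sigma$ with $\det S_1\neq0$, there is $A\in\Mat_d$ with
\begin{equation}\label{eq: contact}
\det(A+S(t))=O(t^m).
\end{equation}
One can choose $A$ bounded as $S$ ranges over any compact set of such jets.
\item There is a closed nowhere dense set $\Sigma^{\sym}\subset\mathcal J_m^{\sym}$ such that \eqref{eq: contact} has a solution $A\in\Mat_d$ for every $S\in\mathcal J_m^{\sym}\setminus\Sigma^{\sym}$ with $\det S_1\neq0$.
\end{enumerate}
\end{proposition}

Codimension $1$ would suffice for the maximal function. Codimension $2$ lets us avoid $\Sigma$ along an entire curve, which is needed to build Kakeya sets.

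\section{Proof of Proposition \ref{prop: consequences}}\label{sec: consequences}

Let $B_r\subset\R^d$ be the closed ball of radius $r$ about the origin. If $\|M\|\lesssim1$ and $0<\eta\lesssim1$, then the singular value decomposition of $M$ gives
\begin{equation}\label{eq: volume}
|MB_r+B_{\eta r}|\lesssim r^d\prod_{i=1}^d(\sigma_i(M)+\eta)\lesssim r^d(|\det M|+\eta).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop: consequences}(i)]
This is the argument of \cite{Bou,Wis}, localized to a small set of directions. Let $A$ have contact of order $m$ at an interior point $(w_0,t_0;y_0)$. Put
\[
M(t)=(\nabla_wX\,A+\nabla_yX)(w_0,t;y_0),
\]
so that $|\det M(t)|\lesssim|t-t_0|^m$. For small $\lambda>0$ let $\rho=\lambda^m$ and $\delta=\rho^2$. When $|y-y_0|\leq\rho$, the point $w(y)=w_0+A(y-y_0)$ lies in $W$, and
\[
X(w(y),t;y)=X(w_0,t;y_0)+M(t)(y-y_0)+O(\delta).
\]
With $C$ a large constant, let
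\[
E=\{(x,t):|t-t_0|\leq\lambda,\ x\in X(w_0,t;y_0)+M(t)B_\rho+B_{C\delta}\}.
\]
By \eqref{eq: volume}, $|E|\lesssim\lambda^{m+1}\rho^d$. For $|y-y_0|\leq\rho$, the set $E$ contains every $(x,t)$ with $|t-t_0|\leq\lambda$ and $|x-X(w(y),t;y)|<\delta$. Hence $\mathcal K^X_\delta1_E(y)\gtrsim\lambda$ for these $y$, and
\[
\frac{\|\mathcal K_\delta^X1_E\|_p^p}{\|1_E\|_p^p}\gtrsim\lambda^{p-m-1}=\delta^{-(m+1-p)/(2m)}.
\]
This contradicts \eqref{eq: max est} if $p<m+1$.
\end{proof}

For (ii) we assign a different time to each scale in direction space, and compress that scale at that time. This scheme is familiar from the planar constructions of Sawyer \cite{Saw}, Keich \cite{Kei} and Kolasa--Wolff \cite{KW}. See \cite{FS} for constructions with lines in higher dimensions.

\begin{proof}[Proof of Proposition \ref{prop: consequences}(ii)]
Fix $y_*\in Y$, with $w_*,\mathcal U,R$ as in Definition \ref{def: contact}. Let $q_1$ be a half-open cube centered at $y_*$, with side $r_1\leq1$ so small that
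\[
(w_*+B_{2R\sqrt d\,r_1})\times(q_1\cap Y)\subset\mathcal U.
\]
Finitely many such cubes cover $Y$, so it suffices to treat the directions in $q_1\cap Y$.

Write each integer $j\geq1$ as $j=2^l+i$ with $0\leq i<2^l$, and set
\[
t_j=\min I+i2^{-l}|I|,\qquad r_{j+1}=2^{-(l+1)m}r_j.
\]
Partition $q_1$ into half-open cubes of side $r_j$, and let $\mathcal D_j$ consist of those that meet $Y$. Pick $y_q\in q\cap Y$ for each such cube $q$.

We choose positions recursively, starting with $w_{q_1}=w_*$. Given $w_q$ for $q\in\mathcal D_j$, choose $A_q$ with $\|A_q\|\leq R$ having contact of order $m$ at $(w_q,t_j;y_q)$. For $q'\in\mathcal D_{j+1}$ with $q'\subset q$, put
\[
w_{q'}=w_q+A_q(y_{q'}-y_q).
\]
This step has length at most $R\sqrt d\,r_j$, and $r_{j+1}\leq r_j/2$. So all pairs $(w_q,y_q)$ stay in $\mathcal U$, and the recursion continues indefinitely. For $y\in q_1\cap Y$, let $w(y)\in W$ be the limit of $w_q$ along the cubes containing $y$. Let $K$ be the closure of $\bigcup_y\gamma_{y,w(y)}$.

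Suppose $2^l\leq j<2^{l+1}$, $q\in\mathcal D_j$ and $y\in q\cap Y$. By construction,
\[
w(y)=w_q+A_q(y-y_q)+O(r_{j+1}).
\]
Since $r_j\leq2^{1-j}\lesssim2^{-lm}$, both $r_{j+1}$ and $r_j^2$ are $O(2^{-lm}r_j)$. Taylor's theorem gives, for $t\in I$,
\begin{equation}\label{eq: linearize}
X(w(y),t;y)=X(w_q,t;y_q)+M_q(t)(y-y_q)+O(2^{-lm}r_j),
\end{equation}
where $M_q(t)=(\nabla_wX\,A_q+\nabla_yX)(w_q,t;y_q)$. The derivatives of $\det M_q$ are bounded uniformly in $q$, because $\|A_q\|\leq R$. Therefore $|\det M_q(t)|\lesssim|t-t_j|^m$.

Let $l$ be the largest integer with $\delta\leq r_{2^{l+1}}$. Given $t\in I$, choose $j\in[2^l,2^{l+1})$ with $|t-t_j|\leq2^{-l}|I|$. If $(x,t)\in N_\delta(K)$, then $|x-X(w(y),t;y)|\lesssim\delta\leq r_{j+1}$ for some $y$. By \eqref{eq: linearize} and \eqref{eq: volume}, the slice of $N_\delta(K)$ at height $t$ has measure
\[
\lesssim\sum_{q\in\mathcal D_j}r_j^d\,2^{-lm}\lesssim2^{-lm}.
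\]
Heights outside $I$ contribute volume $O(\delta)$, so $|N_\delta(K)|\lesssim2^{-lm}$.

Finally, $r_{2^{l+2}}<\delta\leq r_{2^{l+1}}$ implies $2^l\lesssim\log(1/\delta)\lesssim l2^l$. Hence $2^{-l}\lesssim\log\log(1/\delta)/\log(1/\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: consequences}(iii)]
We combine two known results. The first is \cite[Corollary 9.1]{OAI}, which we quote in the form recorded in \cite[(4.1)]{HJ}. It states that the Kakeya maximal function for straight tubes in $\R^N$ satisfies
\begin{equation}\label{eq: linear}
\|\mathcal K_\delta f\|_{L^N(S^{N-1})}\lesssim_N(\log(2/\delta))^{2(N-1)/N}\|f\|_{L^N(\R^N)}.
\end{equation}
The same bound then holds for tubes of bounded length parametrized by their slopes in a compact ball. By the standard argument it also implies that linear Kakeya sets in $\R^N$ have Hausdorff dimension $N$.

The second is \cite[Proposition 2.2]{Nad}. If $X$ lifts to $\R^N$, then the $L^p$ operator norm of $\mathcal K^X_\delta$ is at most a constant times that of the linear operator in $\R^N$, for $1\leq p<\infty$. Also, full dimension for linear Kakeya sets in $\R^N$ implies full dimension for $X$-Kakeya sets.

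Thus $\mathcal K_\delta^X$ has norm $\lesssim(\log1/\delta)^{2(N-1)/N}$ on $L^N$. Interpolation with $L^\infty$ gives \eqref{eq: max est} for $p\geq N$. Testing on the indicator function of $N_\delta(K)$ gives the volume bound.
\end{proof}

\section{Proof of Proposition \ref{prop: jets}}\label{sec: jets}

Put $e=\lfloor d/2\rfloor$, so that $m_n=\max\{2d-1,2e^2-2\}$. We treat the two values separately. We use the basic facts on semialgebraic sets in \cite{vdD}: closure preserves dimension, projection does not increase it, dimension can be computed fiberwise, and semialgebraic surjections have semialgebraic sections.

\subsection{The order $2d-1$}

Let $m=2d-1$. If $\det S_1\neq0$, expand
\[
tS(t)^{-1}=C_0+C_1t+C_2t^2+\cdots.
\]
The map $(S_1,\dots,S_{m-1})\mapsto(C_0,\dots,C_{m-2})$ is inversion of truncated power series. It is a semialgebraic involution of the set of tuples with invertible first entry. Note that $m-2\geq d-1\geq1$. For $u\in\R^d$ put
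\[
\Delta_u=\det(C_0u,\dots,C_{d-1}u).
\]
Let $u_1,u_2$ be the first two coordinate vectors. Then $\Delta_{u_1}$ and $\Delta_{u_2}$ are nonzero polynomials in disjoint sets of entries of the $C_l$. So the closure $\Sigma$ of the set of jets with $\det S_1\neq0$ on which both vanish has codimension at least $2$.

Outside $\Sigma$, choose $u\in\{u_1,u_2\}$ maximizing $|\Delta_u|$, and solve the linear system
\[
\nu^TC_1u=-1,\qquad\nu^TC_lu=0\quad(0\leq l\leq d-1,\ l\neq1).
\]
The matrix $A=u\nu^T$ is bounded on compact sets of the jets in question, and
\[
\det(A+S(t))=\det S(t)\,\big(1+\nu^TS(t)^{-1}u\big)=O(t^d)\,O(t^{d-1}).
\]
This proves (i) when $m_n=2d-1$. Inversion preserves symmetry, and the first column of a symmetric matrix is arbitrary. So $\Delta_{u_1}$ is also a nonzero polynomial in symmetric $C_l$, and (ii) follows.

\subsection{A real Schubert problem}

Write $\Gr=\Gr_d(\R^{2d})$. The next lemma is a case of the ``doubled'' Schubert problems of Feh\'er and Matszangosz \cite{FM}. We include a proof.

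\begin{lemma}\label{lem: schubert}
For any $L_1,\dots,L_{e^2}\in\Gr$ there is $V\in\Gr$ with $\dim(V\cap L_i)\geq2$ for all $i$.
\end{lemma}

\begin{proof}
First let $d=2e$. We use the classical presentation \cite{Tak}
\[
H^*(\Gr;\mathbb Q)=\mathbb Q[p_1,\dots,p_e,\bar p_1,\dots,\bar p_e]/(p\bar p=1),
\]
where $p$ and $\bar p$ are the total Pontryagin classes of the tautological bundle and of the quotient bundle $\mathcal Q$. With Chern classes in place of Pontryagin classes, this is the presentation of $H^*(\Gr_e(\C^{2e});\mathbb Q)$. The class corresponding to $\bar p_1$ is the hyperplane class of this projective variety, which has complex dimension $e^2$. Hence
\begin{equation}\label{eq: pontryagin}
\bar p_1^{\,e^2}\neq0.
\end{equation}
This remains true on the oriented double cover $\widetilde\Gr$, since pullback to a finite cover is injective in rational cohomology.

Consider the manifold
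\[
\widetilde\Gr\times\prod_{i=1}^{e^2}\widetilde\Gr_2(L_i),
\]
whose points are tuples $(V,U_1,\dots,U_{e^2})$ with $U_i$ an oriented plane in $L_i$. The maps $U_i\to\R^{2d}/V$ form a section of the oriented bundle $\bigoplus_i\mathrm{Hom}(U_i,\mathcal Q)$. A zero of this section gives the required $V$. So it suffices to show that the Euler class of the bundle is nonzero.

Let $h_i$ be the Euler class of $U_i$. The manifold $\widetilde\Gr_2(L_i)$ is a complex quadric of complex dimension $2e-2$, and $\pm h_i$ is its hyperplane class. Thus $h_i^{2e-2}\neq0$. By the splitting principle we may compute rationally as if $\mathcal Q$ were a sum of oriented plane bundles with Euler classes $q_1,\dots,q_e$. The real tensor product of two complex line bundles $U,U'$ is $(U\otimes_\C U')\oplus(U\otimes_\C\overline{U'})$. Therefore the Euler class of $\mathrm{Hom}(U_i,\mathcal Q)$ is, up to sign,
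\[
\prod_{a=1}^e(h_i^2-q_a^2)=\sum_{a=0}^e(-1)^a\,\bar p_a\,h_i^{2e-2a}.
\]
Multiply these classes over $i$. The K\"unneth component that has degree $4e-4$ in each factor $\widetilde\Gr_2(L_i)$ is $\pm\bar p_1^{\,e^2}\prod_ih_i^{2e-2}$. By \eqref{eq: pontryagin} it is nonzero.

Now let $d=2e+1$. Choose a hyperplane $H\subset\R^{2d}$ and a vector $v\in H$ lying in none of the $L_i$. Each $L_i\cap H$ has dimension at least $2e$ and injects into $H/\R v\cong\R^{4e}$. Apply the even case to $2e$-dimensional subspaces of the images, and let $V\subset H$ be the preimage of the resulting subspace.
\end{proof}

\subsection{Letting the times collide}

From now on $m=m_n=2e^2-2$. For $V\in\Gr$, let $E,F\in\Mat_d$ be such that the columns of $\binom EF$ form an orthonormal basis of $V$. Call $V$ a \emph{solution} for $S\in\mathcal J_m$ if
\[
\det(E+S(t)F)=O(t^m).
\]
This does not depend on the basis. It is a semialgebraic condition on $(S,V)$, where we identify subspaces with their orthogonal projections.

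\begin{lemma}\label{lem: two}
Every $S\in\mathcal J_m$ has solutions $V_1,V_2$ with $V_2\cap V_1^\perp\neq0$.
\end{lemma}

\begin{proof}
We show that for every $L\in\Gr$ there is a solution $V$ with $V\cap L\neq0$. We then obtain $V_1$ from any $L$, and $V_2$ from $L=V_1^\perp$.

Let $L(t)\in\Gr$ be the kernel of the map $(w,y)\mapsto w+S(t)y$. For $\eta>0$, apply Lemma \ref{lem: schubert} to $L$ and the subspaces $L(i\eta)$, $1\leq i\leq e^2-1$. Call the result $V_\eta$. The matrix $E_\eta+S(t)F_\eta$ represents the restriction of the above map to $V_\eta$, so it has corank at least $2$ at each $t=i\eta$. Its determinant $f_\eta$ therefore has a zero of multiplicity at least $2$ at each of these points. This gives at least $m$ zeros in $[0,e^2\eta]$. By Rolle's theorem, each of $f_\eta,f_\eta',\dots,f_\eta^{(m-1)}$ vanishes somewhere in that interval.

Let $\eta\to0$ along a sequence on which the orthonormal bases converge. The limit $V$ is a solution, and $V\cap L\neq0$ because this condition is closed.
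\end{proof}

\subsection{From subspaces to bounded matrices}

A solution gives a matrix $A=EF^{-1}$ only if $F$ is invertible. We use the two solutions to show that this can fail only in codimension $2$.

\begin{proof}[Proof of Proposition \ref{prop: jets}(i) for $m=2e^2-2$]
Choose the pair in Lemma \ref{lem: two} as a semialgebraic function of $S$. Let $\Gamma\subset\mathcal J_m\times\Gr^2$ be the closure of its graph. Then $\dim\Gamma=\dim\mathcal J_m$. The closed condition $V_2\cap V_1^\perp\neq0$ holds on $\Gamma$, so $V_1\neq V_2$ throughout $\Gamma$.

For $C\in\Mat_d$, put $\Lambda_C=\{(w,Cw):w\in\R^d\}$. Then $\Lambda_C\cap V\neq0$ exactly when $\det(F-CE)=0$. In $\Gr_d(\C^{2d})$, the subspaces that meet $V\otimes\C$ nontrivially form an irreducible hypersurface, a Schubert divisor. This divisor determines $V$, because any vector outside $V\otimes\C$ lies in some complement of it. So the divisors of two distinct subspaces meet in complex codimension $2$. The graphs of complex matrices form an affine chart. Taking real points in this chart, we find that for $V_1\neq V_2$,
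\[
\dim\{C\in\Mat_d:\det(F_1-CE_1)=\det(F_2-CE_2)=0\}\leq d^2-2.
\]

Let $Z$ be the set of pairs $(S,C)$ such that both determinants vanish for some $(S,V_1,V_2)\in\Gamma$. It is semialgebraic, of dimension at most $\dim\mathcal J_m+d^2-2$. It is closed because $\Gr^2$ is compact. We may therefore fix $C$ such that the closed set
\[
Z_C=\{S:(S,C)\in Z\}
\]
has codimension at least $2$ in $\mathcal J_m$.

Let $S$ range over a compact subset of $\mathcal J_m\setminus Z_C$. The part of $\Gamma$ above this set is compact, and the continuous function $\max_i|\det(F_i-CE_i)|$ is positive on it. Hence $S$ has a solution for which $A=E(F-CE)^{-1}$ is defined and uniformly bounded. Put
\[
S^C(t)=(I_d+S(t)C)^{-1}S(t).
\]
Multiplying out gives
\[
E+SF=(I_d+SC)(A+S^C)(F-CE).
\]
Since $S(0)=0$, it follows that $\det(A+S^C(t))=O(t^m)$.

The map $T$ that sends $S$ to $S^C$ modulo $t^m$ is a polynomial bijection of $\mathcal J_m$. Its inverse is the same map with $-C$ in place of $C$. Thus $\Sigma=T(Z_C)$ has the required properties.
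\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: jets}(ii) for $m=2e^2-2$]
Give $\R^{2d}$ its standard symplectic form. We claim that every $V\in\Gr$ has a Lagrangian complement. Suppose the form has rank $2a$ on $V$. Then there is a symplectically orthogonal splitting $\R^{2d}=H_1\oplus H_2\oplus H_3$ with $\dim H_1=\dim H_2=2a$ and $V=H_1\oplus V_0$, where $V_0$ is Lagrangian in $H_3$. The sum of the graph of an anti-symplectic isomorphism $H_1\to H_2$ and a Lagrangian complement of $V_0$ in $H_3$ proves the claim.

The subspaces $\Lambda_C$ with $C$ symmetric are dense among Lagrangians. So for every $V$, the polynomial $\det(F-CE)$ is not identically zero on symmetric matrices $C$.

Now repeat the preceding proof with $S\in\mathcal J_m^{\sym}$ and $C$ symmetric. The set $Z$ has codimension at least $1$, and hence so does some $Z_C$. The map $T$ preserves $\mathcal J_m^{\sym}$, because $(I_d+SC)^{-1}S=S(I_d+CS)^{-1}$. Take $\Sigma^{\sym}=T(Z_C)$.
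\end{proof}

\section{Proofs of Theorems \ref{thm: main} and \ref{thm: phases}}\label{sec: generic}

For $z\in Q$, let $j^m_X(z)\in\mathcal J_m$ be the jet with coefficients $\partial_t^lS_X(z)/l!$, $1\leq l<m$. Its first coefficient is invertible by \eqref{eq: hormander}.

\subsection{The open dense set $\mathbf G$}

\begin{lemma}\label{lem: generic}
There is an open dense set $\mathbf G\subset\mathbf H$ whose elements have uniform contact of order $m_n$. In particular, $m(X)\geq m_n$ on $\mathbf G$.
\end{lemma}

\begin{proof}
Let $m=m_n$, and let $\Sigma$ be as in Proposition \ref{prop: jets}(i). Fix distinct interior points $w_0,\dots,w_d$ of $W$, and define
\[
\Phi_X:Y\times I^{d+1}\to\mathcal J_m^{d+1},\qquad\Phi_X(y,t_0,\dots,t_d)=\big(j^m_X(w_i,t_i;y)\big)_{i=0}^d.
\]
Let $\mathbf G$ be the set of $X$ for which the image of $\Phi_X$ misses $\Sigma^{d+1}$. It is open, since the domain is compact and $\Sigma$ is closed.

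To prove density, fix $X\in\mathbf H$ and extend it smoothly to a neighborhood of $Q$. Choose smooth functions $\chi_i$ with disjoint supports such that $\chi_i=1$ near $w_i$. For a tuple $P=(P_0,\dots,P_d)$ of matrix polynomials of degree less than $m$, put
\[
X_P(w,t;y)=X(w,t;y)+\sum_{i=0}^d\chi_i(w)P_i(t)y.
\]
For small $P$ this lies in $\mathbf H$, and at $w=w_i$ we have
\[
S_{X_P}=S_X+(\nabla_wX)^{-1}P_i(t).
\]
For fixed $(y,t_0,\dots,t_d)$, the map $P\mapsto\Phi_{X_P}(y,t_0,\dots,t_d)$ is therefore affine with surjective linear part. So $(P,y,t_0,\dots,t_d)\mapsto\Phi_{X_P}(y,t_0,\dots,t_d)$ is a submersion.

The set $\Sigma^{d+1}$ is a finite union of submanifolds of codimension at least $2d+2$, and hence so is its preimage. There are only $2d+1$ variables besides $P$. So the projection of the preimage to the space of tuples $P$ has measure zero. It follows that $X_P\in\mathbf G$ for some arbitrarily small $P$.

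Now let $X\in\mathbf G$ and $y_*\in Y$. There is an index $i$ such that $j^m_X(w_i,t;y_*)\notin\Sigma$ for \emph{all} $t\in I$. Otherwise we could choose a bad time $t_i$ for each $i$, and $\Phi_X$ would meet $\Sigma^{d+1}$. For $(w,y)$ in a small compact neighborhood of $(w_i,y_*)$ and $t\in I$, the jets $j^m_X(w,t;y)$ form a compact set disjoint from $\Sigma$. Proposition \ref{prop: jets}(i) supplies uniformly bounded matrices $A$ for them. The matrices $A-S_X(w,t;y)$ are also uniformly bounded, and they have contact of order $m$ at $(w,t;y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Parts (i) and (ii) follow from Lemma \ref{lem: generic} and the corresponding parts of Proposition \ref{prop: consequences}. The set $\mathbf G\cap\mathbf P$ is dense, as the intersection of an open dense set with a dense set. Its elements lift, so Proposition \ref{prop: consequences}(iii) gives the last assertion.
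\end{proof}

\subsection{Phase functions}

\begin{proof}[Proof of Theorem \ref{thm: phases}]
Differentiating $\nabla_y\phi(X_\phi,t;y)=w$ in $w$ and in $y$ gives
\[
S_{X_\phi}=-\nabla_y^2\phi(X_\phi,t;y).
\]
So the jet $j(\phi)=j^{m_n}_{X_\phi}(\nabla_y\phi(0),0;0)$ is symmetric. It depends continuously on $\phi$, so the condition $j(\phi)\notin\Sigma^{\sym}$ is open.

For small $P\in\mathcal J_{m_n}^{\sym}$, replace $\phi$ by $\phi+\frac12\langle P(t)y,y\rangle$. The curves with $y=0$ do not move, and $j(\phi)$ becomes $j(\phi)-P$. Hence the condition is also dense. When it holds, Proposition \ref{prop: jets}(ii) gives contact of order $m_n$ at the center of $Q$, and Proposition \ref{prop: consequences}(i) applies.
\end{proof}

\subsection{The limit of the contact mechanism}

\begin{lemma}\label{lem: upper}
For every $X$ in an open dense subset of $\mathbf H$, we have $m(X)\leq n^2$.
\end{lemma}

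\begin{proof}
Put $m=n^2+1=d^2+2d+2$. Let $\mathcal Z$ be the variety of tuples of complex $d\times d$ matrices $(M_0,\dots,M_{m-1})$ with $\det\sum_lM_lt^l=O(t^m)$. A tuple of diagonal matrices lies in $\mathcal Z$ exactly when the vanishing orders of its $d$ diagonal polynomials add up to at least $m$. So $\mathcal Z$ meets the linear space of diagonal tuples in codimension $m$. Each irreducible component of the cone $\mathcal Z$ contains $0$, and hence meets that linear space. Each component therefore has codimension at least $m$.

Project the real points of $\mathcal Z$ to $\mathcal J_m$ by forgetting $M_0$, and let $\Sigma'$ be the closure of the image. Its codimension is at least $m-d^2=2d+2$, which exceeds $\dim Q$. The condition $j_X^m(Q)\cap\Sigma'=\emptyset$ is open, and it excludes contact of order $m$. It is dense by the argument of Lemma \ref{lem: generic}, applied to the perturbations $X+P(t)y$.
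\end{proof}

\section{Proof of Theorem \ref{thm: exact}}\label{sec: exact}

Put $k=Dd$. Every $X\in\mathbf P_D$ lifts to $\R^{k+1}$, so \eqref{eq: max est} holds for $p\geq k+1$. By Proposition \ref{prop: consequences}(i), it remains to show that $m(X)\geq k$ for generic $X\in\mathbf P_D$.

This is the pole placement problem of linear control theory. The hypothesis $D\leq n-2$ says that $k<d^2$, which is the range of the following theorem of Wang \cite{Wan}; see also \cite{RSW}.

\begin{theorem}[Wang]\label{thm: wang}
Let $k<d^2$. For an open dense set of real triples $(\mathsf A,\mathsf B,\mathsf C)\in\R^{k\times k}\times\R^{k\times d}\times\R^{d\times k}$, every real monic polynomial of degree $k$ equals $\det(tI_k-\mathsf A-\mathsf BA\mathsf C)$ for some $A\in\Mat_d$.
\end{theorem}

Consider pairs of matrix polynomials
\[
P(t)=t^DI_d+\sum_{l<D}P_lt^l,\qquad R(t)=\sum_{l<D}R_lt^l.
\]
Call $(P,R)$ \emph{assignable} if every real monic polynomial of degree $k$ equals $\det(P+RA)$ for some $A\in\Mat_d$.

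\begin{lemma}\label{lem: assignable}
The assignable pairs contain an open dense set $\mathcal O$ of pairs.
\end{lemma}

\begin{proof}
To a pair $(P,R)$ attach its companion triple. The matrix $\mathsf A$ has blocks $I_d$ on the block subdiagonal, has last block column $-P_0,\dots,-P_{D-1}$, and is zero elsewhere. The matrix $\mathsf B$ is the block column $-R_0,\dots,-R_{D-1}$, and $\mathsf C=(0,\dots,0,I_d)$. Then $\mathsf A+\mathsf BA\mathsf C$ is the block companion matrix of $P+RA$, so its characteristic polynomial is $\det(P+RA)$.

For a companion triple, the square matrix with block rows $\mathsf C,\mathsf C\mathsf A,\dots,\mathsf C\mathsf A^{D-1}$ is invertible. The same is true for every nearby triple. For such a triple there is a unique $\mathsf Z\in\R^{k\times d}$ with
\[
\mathsf C\mathsf A^l\mathsf Z=0\quad(0\leq l<D-1),\qquad\mathsf C\mathsf A^{D-1}\mathsf Z=I_d.
\]
The matrix $(\mathsf Z,\mathsf A\mathsf Z,\dots,\mathsf A^{D-1}\mathsf Z)$ depends continuously on the triple, and it is the identity for a companion triple. In the basis formed by its columns, the nearby triple is again a companion triple.

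A change of basis does not affect the conclusion of Theorem \ref{thm: wang}. Hence assignable pairs are dense. They form a semialgebraic set by quantifier elimination, and a dense semialgebraic set has dense interior.
\end{proof}

Fix an interior point $(w_0,t_0;y_0)$ of $Q$. For $X$ as in \eqref{eq: PD}, define
\[
P_X(t)=\nabla B(y_0)^{-1}\nabla_yX(w_0,t;y_0),\qquad R_X(t)=\nabla B(y_0)^{-1}\nabla_wX(w_0,t;y_0).
\]
This is a pair of the above form, and it depends continuously on $X\in\mathbf P_D$. Adding small linear functions of $(w,y)$ to $A_0,\dots,A_{D-1}$ keeps $X$ in $\mathbf P_D$ and produces every nearby pair. So the condition $(P_X,R_X)\in\mathcal O$ defines a relatively open dense subset of $\mathbf P_D$.

For $X$ in this subset, choose $A$ with $\det(P_X+R_XA)=(t-t_0)^k$. Then
\[
\det\big(A+S_X(w_0,t;y_0)\big)=\frac{\det\nabla B(y_0)}{\det\nabla_wX(w_0,t;y_0)}\,(t-t_0)^k.
\]
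Thus $m(X)\geq k$, which proves Theorem \ref{thm: exact}.\qed

\end{document}
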